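\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\XX}{\mathbb X}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathsf L}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\tiny\framebox{$#1$}}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Boundary elements with a delta-gap feed]
{Convergence and divergence of boundary elements for antennas with a delta-gap feed}
\author{Claude}
\date{Autonomous unpublished manuscript}

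\begin{abstract}
We study the electric field integral equation on polyhedral surfaces with a delta-gap source, discretized by Raviart--Thomas (RWG) boundary elements. This standard antenna model has no solution of finite energy. We prove that, on all shape-regular meshes, the discrete currents converge quasi-optimally in fractional Sobolev spaces and the input conductance converges, whereas the input susceptance tends to infinity. We determine its growth, characterize the meshes for which the logarithmic law holds with bounded remainder, and identify the divergent part as a frequency-independent capacitance.
\end{abstract}

\maketitle

\section{Introduction}

We consider the electric field integral equation
\begin{equation}\label{Problem}
 a(u,v):=\scp{V_k\dv u}{\dv v}-k^2\scp{V_ku}{v}
 =\int_\gamma v\cdot\nu\,ds=:\ell(v)
 \quad\text{for all currents }v,
\end{equation}
where $S\subset\R^3$ is an open or closed polyhedral surface, $V_k$ is the single layer operator on $S$ with wave number $k>0$, and $\gamma$ is a polygonal curve across $S$ with in-surface normal $\nu$. Problem \eqref{Problem} describes a perfectly conducting antenna driven by a unit voltage across a slit $\gamma$ of width zero. This \emph{delta gap} is the usual feed model in the method of moments \cite{Makarov,LJC}.

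The functional $\ell$ is unbounded on the energy space $H^{-1/2}(\dv,S)$, and so \eqref{Problem} has no solution there. It is nevertheless defined on the Raviart--Thomas space $\XX$ of degree $p\ge0$ over a triangulation $\T$; the choice $p=0$ gives the elements of Rao, Wilton and Glisson \cite{RWG}. One therefore computes
\begin{equation}\label{Galerkin}
 U\in\XX:\quad a(U,v)=\ell(v)\quad\forall v\in\XX,
 \qquad\text{and}\qquad y_\T:=\ell(U).
\end{equation}
For the time dependence $e^{-i\omega t}$ and the permittivity $\varepsilon_0$, the physical current is $-i\omega\varepsilon_0U$ and the input admittance is $-i\omega\varepsilon_0y_\T$. Up to the factor $\omega\varepsilon_0$, the \emph{conductance} is thus $\im y_\T$ and the \emph{susceptance} is $\re y_\T$.

What happens to these quantities under refinement is an old question. For the circular tube, Wu and King \cite{WK} traced the logarithmic singularity of the current back to an infinite gap capacitance. Fikioris and Wu \cite{FW} solved the Galerkin equations explicitly for an infinitely long tube with a uniform grid and used the result as a guide for finite antennas; see also \cite{FV}. In computations, the conductance is observed to settle while the susceptance drifts, and this has motivated feeds of finite width \cite{LJC}.

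The available convergence theory does not cover \eqref{Problem}. The results of Hiptmair and Schwab \cite{HS}, Buffa et al.\ \cite{BCS,BC}, and Bespalov et al.\ \cite{BHH,BH} require sources that are bounded on the energy space. Rynne \cite{Rynne} and Carstensen and Rynne \cite{CR} treat the one-dimensional equation for the current induced on a straight wire. To our knowledge, it has remained open whether \eqref{Galerkin} converges for general antennas, even on quasi-uniform meshes.

\medskip In this article, we answer this question for all shape-regular triangulations that resolve $\gamma$. We measure currents in the space $X_{-\theta}$ with $v\in H^{-1/2}$ and $\dv v\in H^{-1/2-\theta}$. The susceptance is described by
\begin{equation}\label{LambdaG}
 \Lambda_\T:=\sum_{e\subset\gamma}\kappa_e|e|\log\frac1{|e|},
 \qquad
 \G_\T:=\sum_{T\in\T}h_T\Big(\frac{h_T}{h_T+d_T}\Big)^{2p+4}.
\end{equation}
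Here $e$ runs through the mesh edges in $\gamma$, $h_T$ is the diameter of $T$, $d_T=\dist(T,\gamma)$, and
\[
 \kappa_e:=\frac1{\alpha_e}+\frac1{2\pi-\alpha_e},
\]
where $\alpha_e$ is the dihedral angle of $S$ at $e$. In particular, $\kappa_e=2/\pi$ where $S$ is flat. We write $h=\max_Th_T$.

\medskip\noindent\textbf{Main Result.}
\emph{Let $\T$ range over triangulations with a common lower bound on their angles, and let $\theta>0$ and $h$ be sufficiently small.
\begin{enumerate}[\rm(i)]
\item Problems \eqref{Problem} and \eqref{Galerkin} have unique solutions $u\in X_{-\theta}$ and $U\in\XX$, and
\[
 \|u-U\|_{X_{-\theta}}\le C\inf_{v\in\XX}\|u-v\|_{X_{-\theta}}\to0\quad\text{as }h\to0.
\]
\item The far field and the conductance converge. Their errors are at most $C\epsilon_\T\sqrt{\log(2+1/\epsilon_\T)}$, where $\epsilon_\T$ is the best energy error for the scattering of plane waves by $S$.
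\item The susceptance tends to $+\infty$, with
\[
 C^{-1}\Lambda_\T\le\re y_\T\le\Lambda_\T+C,
 \qquad
 C^{-1}\G_\T-C\le\Lambda_\T-\re y_\T\le C\G_\T+C.
\]
\item The difference $y_\T-c_\T$ converges, where $c_\T$ is an electrostatic Galerkin capacitance independent of $k$. Gaps of finite, vanishing width lead to the same limit.
\end{enumerate}
The constant $C$ depends only on $S$, $\gamma$, $k$, $p$, $\theta$ and the angle bound.}

\medskip\noindent Let us point out some consequences.
\begin{itemize}
\item No relation between the smallest and the largest element is needed. Arbitrarily strong refinement at the feed is allowed.
\item The law $\re y_\T=\Lambda_\T+O(1)$ holds if and only if $\G_\T$ stays bounded. This is the case for quasi-uniform and algebraically graded meshes. Geometric grading towards the gap can change even the leading coefficient.
\item The computed input impedance tends to zero for every antenna, and a lumped load placed on the gap turns into a short circuit.
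\end{itemize}
We do not treat surfaces with junctions or gaps that end in the interior of $S$.

Section~\ref{S:setting} introduces the spaces, the gap functional and the discretization. In Section~\ref{S:conv}, we establish stability beyond the energy space and deduce (i), (ii) and (iv). Section~\ref{S:growth} proves (iii), and Section~\ref{S:examples} applies it to common families of meshes.

We write $A\lesssim B$ if $A\le CB$ with $C$ as in the main result, and $A\simeq B$ if also $B\lesssim A$. The symbol $O(1)$ is used in the same sense. Limits as $h\to0$ are taken along arbitrary sequences of meshes with the given angle bound.

\section{Continuous and discrete setting}\label{S:setting}

In this section, we fix the assumptions, write $\ell$ in a form that makes sense in fractional Sobolev spaces, and collect the discrete tools.

\subsection{Sobolev spaces and single layer operators}
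The surface $S$ is connected. It is either the boundary of a bounded Lipschitz polyhedron, or a \emph{screen}, that is, a relatively open part of such a boundary enclosed by Lipschitz polygons. In the first case, we assume that $k^2$ is not an interior Maxwell eigenvalue. In the second, we adopt the mild Assumption~3.2 of \cite{BHH}: $S$ cuts a topologically trivial bounded Lipschitz domain into two Lipschitz domains.

On $S$, the symbols $\nabla$ and $\dv$ denote surface operators, and $\scp\cdot\cdot$ extends the bilinear $L^2(S)$-pairing. Let $\LL$ be the positive self-adjoint operator in $L^2(S)$ with domain $H^1(S)$ and $\|\LL v\|_{L^2}^2=\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2$. For $|s|\le1$, we let $H^s$ be the completion of $H^1(S)$ with respect to
\[
 \|v\|_s:=\|\LL^sv\|_{L^2}.
\]
For $s\ge0$, this is the usual space $H^s(S)$, and $H^{-s}$ is its dual, often denoted by $\widetilde H^{-s}(S)$. Operator norms interpolate with constant one in this scale. Norms of vector fields are taken componentwise in $\R^3$.

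The operator $V_k$ has the kernel $e^{ik|x-y|}/(4\pi|x-y|)$, and we set $V:=V_0$.

\begin{lemma}[Single layer operators]\label{L:V}
The operator $V:H^{s-1}\to H^s$ is bounded for $0\le s\le1$, and $\scp{V\tau}{\bar\tau}\simeq\|\tau\|_{-1/2}^2$. Moreover, $V_k-V:H^{-1}\to H^1$ is bounded.
\end{lemma}

\begin{proof}
For the statements on $V$, see \cite{Verchota,Costabel}; on screens, they follow by extension by zero and restriction. The kernel of $V_k-V$ and its first derivatives are bounded on $S\times S$, and its second derivatives are $O(|x-y|^{-1})$. Every element of $H^{-1}$ has the form $\phi\mapsto\scp{f_0}\phi+\scp f{\nabla\phi}$ with $f_0,f\in L^2$. The last claim thus follows from Schur's test.
\end{proof}

Let $H_0(\dv)$ consist of the tangential fields $v\in L^2$ for which there is $\dv v\in L^2$ with $\scp v{\nabla\phi}=-\scp{\dv v}\phi$ for all $\phi\in H^1$. For $|t|\le\frac12$, we define $X_t$ as its completion with respect to
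\[
 \|v\|_{X_t}^2:=\|v\|_{-1/2}^2+\|\dv v\|_{t-1/2}^2,
\]
regarded as a closed subspace of $(H^{-1/2})^3\times H^{t-1/2}$. The space $X_0$ is the usual energy space, with an equivalent norm; see \cite{BCS,BC}. We split
\begin{equation}\label{split}
 a(v,w)=\scp{V\dv v}{\dv w}+b(v,w).
\end{equation}
By Lemma~\ref{L:V}, the symmetric form $b$ is bounded on $X_{-1/2}\times X_{-1/2}$, and $a$ is bounded on $X_{-t}\times X_t$.

Given $\tau\in L^2$ with mean zero, let $R\tau=\nabla\phi$, where $\phi\in H^1$ solves $\scp{\nabla\phi}{\nabla\psi}=-\scp\tau\psi$ for all $\psi\in H^1$. Then $\dv R\tau=\tau$ and $\|R\tau\|_0\lesssim\|\tau\|_{-1}$. Hence $R$ extends to a bounded right inverse of $\dv$ from the elements of $H^{t-1/2}$ with mean zero into $X_t$.

\subsection{The gap functional}
The gap $\gamma$ is a simple closed polygon in $S$, or a simple polygonal arc that lies in $S$ except for its two end points on $\partial S$. We set $d:=\dist(\cdot,\gamma)$.

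Since $S$ is orientable, $\gamma$ divides a neighborhood of itself in $\overline S$ into a positive and a negative side. We let $\nu$ point from the former to the latter. Fix $\varrho\in C_0^\infty(\R^3)$ with $0\le\varrho\le1$ and $\varrho=1$ near $\gamma$, whose support meets $\overline S$ only in this neighborhood. Define
\[
 \chi:=\pm\tfrac12\varrho,\qquad g:=\pm\tfrac12\nabla_{\R^3}\varrho
\]
on the two sides, and by zero elsewhere on $S$. The field $g$ is Lipschitz, whereas $\chi$ jumps by one across $\gamma$. Integration by parts on $S\setminus\gamma$ gives
\begin{equation}\label{ell}
 \ell(v)=\scp\chi{\dv v}+\scp gv
\end{equation}
for piecewise smooth $v\in H_0(\dv)$, and we use \eqref{ell} to extend $\ell$. We also need the Lipschitz functions $\chi^\delta:=\min\{1,d/\delta\}\chi$ for $0<\delta\le1$.

\begin{lemma}[Regularity of the gap]\label{L:gap}
Let $0<\theta<\frac12$. Then $\chi\in H^{1/2-\theta}$ and $\|\chi-\chi^\delta\|_{1/2-\theta}\lesssim\delta^\theta$. Moreover,
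\begin{equation}\label{log-ineq}
 |\ell(v)|\lesssim\sqrt n\,\|v\|_{X_0}+2^{-n\theta}\|v\|_{X_\theta}
 \qquad\forall v\in X_\theta,\ n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\chi-\chi^\delta\|_0\lesssim\delta^{1/2}$ and $\|\chi^\delta\|_1\lesssim\delta^{-1/2}$. Let $P_j$, $j\ge0$, be the spectral projection of $\LL$ for $[2^j,2^{j+1})$. The choice $\delta=2^{-j}$ shows $\|P_j\chi\|_0\lesssim2^{-j/2}$. Therefore
\[
 \Big\|\sum_{j<n}P_j\chi\Big\|_{1/2}\lesssim\sqrt n,
 \qquad
 \Big\|\sum_{j\ge n}P_j\chi\Big\|_{1/2-\theta}\lesssim2^{-n\theta},
\]
which gives the first and the last claim. For the second one, we sum the bounds $\|P_j(\chi-\chi^\delta)\|_0\lesssim\min\{\delta^{1/2},2^{-j/2}\}$.
\end{proof}

The precise meaning of \eqref{Problem} is now: find $u\in X_{-\theta}$ such that $a(u,v)=\ell(v)$ for all $v\in X_\theta$.

\subsection{Boundary element discretization}
Let $\T$ be a conforming triangulation of $S$ into closed flat triangles such that $\gamma$ is a union of edges. We denote by $\QQ$ the discontinuous piecewise polynomials of degree $\le p$, by $\Pi$ the $L^2$-projection onto $\QQ$, and by $\XX\subset H_0(\dv)$ the Raviart--Thomas space with $\dv\XX\subset\QQ$.

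The result that we import from the finite-energy theory is due to Bespalov, Heuer and Hiptmair \cite[Theorem~1.2]{BHH}.

\begin{theorem}[Sources of finite energy]\label{T:BHH}
There is $h_0>0$ such that the following holds for $h\le h_0$ and every $f\in X_0'$. The problem $a(z,\cdot)=f$ has a unique solution $z\in X_0$ and a unique Galerkin solution $Z\in\XX$, and
\[
 \|z-Z\|_{X_0}\lesssim\inf_{v\in\XX}\|z-v\|_{X_0}.
\]
In particular, $\|Z\|_{X_0}\lesssim\|f\|_{X_0'}$.
\end{theorem}

From now on, we assume $h\le h_0\le1$ and decrease $h_0$ when necessary. The projection in the next lemma is of the type constructed in \cite{SvV,Fuehrer,FS}.

\begin{lemma}[Discrete tools]\label{L:tools}
\leavevmode
\begin{enumerate}[\rm(i)]
\item There is a real projection $I$ with $I=I\Pi$ and $\Pi I=\Pi$ that is uniformly bounded in $H^s$ for $0\le s\le1$. Its adjoint $Q$ is a projection onto $\QQ$.
\item Every $\tau\in\QQ$ with mean zero is the divergence of some $R_\T\tau\in\XX$ with $\|R_\T\tau\|_0\lesssim\|\tau\|_{-1}$.
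\item For $v\in X_t$ and $|t|\le\frac12$, we have $\inf_{w\in\XX}\|v-w\|_{X_t}\to0$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\QQ$, we set
\[
 |q|_\T^2:=\sum_T\|\nabla q\|_{L^2(T)}^2+\sum_e|e|^{-1}\|[q]\|_{L^2(e)}^2,
\]
where $[q]$ is the jump across the interior edge $e$.

\step1 Take the continuous piecewise affine function whose value at a vertex is the average of the element means of $q$ around that vertex. On each triangle, add the cubic bubble times a polynomial of degree $\le p$, so that the result $Eq$ satisfies $\Pi Eq=q$. Scaling and the Poincar\'e and trace inequalities on triangles give
\[
 \|Eq\|_0\lesssim\|q\|_0,\qquad
 \|\nabla Eq\|_0\lesssim|q|_\T,\qquad
 |\Pi v|_\T\lesssim\|\nabla v\|_0.
\]
Thus $I:=E\Pi$ is bounded in $H^0$ and $H^1$, and interpolation yields the bound in (i). The remaining properties follow from $\Pi Eq=q$.

\step2 Given $q\in\QQ$, let $v\in\XX$ have the normal components $|e|^{-1}[q]$ on interior edges and the same interior moments as $-\nabla q$. Then $\scp{\dv v}{\bar q}=|q|_\T^2$ and $\|v\|_0\lesssim|q|_\T$. As $S$ is connected, $|\cdot|_\T$ vanishes only on constants. By duality, $\tau$ therefore has a preimage in $\XX$ with $L^2$-norm $\lesssim\sup_q|\scp\tau q|/|q|_\T$. Since $\tau$ has mean zero,
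\[
 |\scp\tau q|=|\scp\tau{Eq}|\lesssim\|\tau\|_{-1}\|\nabla Eq\|_0\lesssim\|\tau\|_{-1}|q|_\T,
\]
and (ii) follows.

\step3 It suffices to consider $v\in H_0(\dv)$. Smooth fields supported inside the faces of $S$ are dense among the tangential $L^2$-fields. Interpolating them, we find $w\in\XX$ with $w\to v$ in $L^2$, whence $\dv w\to\dv v$ in $H^{-1}$. By (ii), the fields $w+R_\T(\Pi\dv v-\dv w)$ converge to $v$ in $H_0(\dv)$.
\end{proof}

\section{Convergence analysis}\label{S:conv}

In this section, we prove that the Galerkin method remains stable slightly beyond the energy space. We then draw the conclusions for currents, far fields and the admittance.

\subsection{Stability in fractional spaces}

\begin{theorem}[Stability and quasi-optimality]\label{T:stab}
There is $\theta_0\in(0,\frac12)$, depending only on $S$, $p$ and the angle bound, with the following property. For $|t|\le\theta_0$ and $f\in X_{-t}'$, the problem $a(z,\cdot)=f$ has a unique solution $z\in X_t$ and a unique Galerkin solution $Z\in\XX$. They satisfy
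\[
 \|z\|_{X_t}\lesssim\|f\|_{X_{-t}'},
 \qquad
 \|z-Z\|_{X_t}\lesssim\inf_{v\in\XX}\|z-v\|_{X_t}.
\]
\end{theorem}

Together with Lemmas~\ref{L:gap} and \ref{L:tools}\,(iii), the choice $t=-\theta$ and $f=\ell$ proves part (i) of the main result.

\begin{remark}[Other rough sources]
Nothing in this section uses that $\gamma$ is a union of edges. Theorem~\ref{T:stab} thus applies also to gaps that cut through elements and to several gaps fed simultaneously.
\end{remark}

The proof reduces the theorem to electrostatics. There we use a perturbation argument of the type known from \v Sne\u\i berg's theorem \cite{Sneiberg} and from discrete Meyers estimates \cite[\S8.6]{BS}.

\begin{lemma}[Electrostatic stability]\label{L:static}
There is $\theta_0\in(0,\frac12)$ such that $V:H^{-1/2-\theta}\to H^{1/2-\theta}$ is an isomorphism for $0\le\theta\le\theta_0$. If $\psi\in H^{1/2-\theta}$ and $\tau\in\QQ$ is defined by $\Pi V\tau=\Pi\psi$, then
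\[
 \|\tau\|_{-1/2-\theta}\lesssim\|\psi\|_{1/2-\theta}.
\]
\end{lemma}

\begin{proof}
Consider $B:=IVQ+(1-I)V(1-Q)$. By Lemmas~\ref{L:V} and \ref{L:tools}\,(i), the operator $\LL B$ is uniformly bounded on $H^{-1}$ and on $H^{-1/2}$. It is self-adjoint on the latter space, with the quadratic form
\[
 \scp{B\rho}{\bar\rho}=\scp{VQ\rho}{Q\bar\rho}+\scp{V(1-Q)\rho}{(1-Q)\bar\rho}\simeq\|\rho\|_{-1/2}^2.
\]
Hence there are $\lambda>0$, $q<1$ and $M\ge1$, independent of $\T$, such that $1-\lambda\LL B$ has norm $\le q$ on $H^{-1/2}$ and norm $\le M$ on $H^{-1}$. Its norm on $H^{-1/2-\theta}$ is then at most $q^{1-2\theta}M^{2\theta}$.

We choose $\theta_0$ with $q^{1-2\theta_0}M^{2\theta_0}<1$. The Neumann series shows that $B:H^{-1/2-\theta}\to H^{1/2-\theta}$ has a uniformly bounded inverse. Since $Q\tau=\tau$, we have $B\tau=IV\tau=I\psi$, and the estimate follows. The same argument with $V$ in place of $B$ gives the first claim.
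\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
Let $0\le\theta\le\theta_0$.

\step1 We first show
\begin{equation}\label{infsup}
 \|Z\|_{X_{-\theta}}\lesssim M:=\sup_{v\in\XX}\frac{|a(Z,v)|}{\|v\|_{X_\theta}}
 \qquad\forall Z\in\XX.
\end{equation}
The Hahn--Banach theorem provides $\psi$ and $f_0$ with $\|\psi\|_{1/2-\theta}+\|f_0\|_{1/2}\lesssim M$ and
\[
 a(Z,v)=\scp\psi{\dv v}+\scp{f_0}v\qquad\forall v\in\XX.
\]
Let $\tau\in\QQ$ solve $\Pi V\tau=\Pi\psi$, let $m$ be its mean value, and set $W:=R_\T(\tau-m)$. Lemmas~\ref{L:static} and \ref{L:tools}\,(ii) give $|m|+\|W\|_{X_{-\theta}}\lesssim M$.

Subtracting $W$ removes the rough part of the source. Indeed, \eqref{split} and $\dv v\in\QQ$ yield
\[
 a(Z-W,v)=\scp{f_0}v+m\scp{V1}{\dv v}-b(W,v)\qquad\forall v\in\XX.
\]
The right-hand side is a functional on $X_0$ of norm $\lesssim M$. Theorem~\ref{T:BHH} thus implies $\|Z-W\|_{X_0}\lesssim M$, and \eqref{infsup} follows.

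\step2 Since $a$ is symmetric and $\XX$ has finite dimension, \eqref{infsup} holds also with $\theta$ and $-\theta$ interchanged. We apply both inequalities on the uniform refinements of a fixed mesh and pass to the limit with Lemma~\ref{L:tools}\,(iii). This gives the two inf-sup conditions for $a$ on $X_{-\theta}\times X_\theta$. Well-posedness and quasi-optimality now follow from the standard theory \cite{Babuska}.
\end{proof}

For the rest of the article, we fix $\theta\in(0,\theta_0]$.

\subsection{Far field and conductance}
Up to a constant factor and a rotation, the far field of $v\in X_{-\theta}$ in the direction $\xi\in\mathbb S^2$ is
\[
 v^\infty(\xi):=\xi\times\scp v{e^{-ik\xi\cdot x}}.
\]
Given a plane wave $\mathsf e=q\,e^{-ik\xi\cdot x}$ with $q\perp\xi$ and $|q|=1$, let $z_{\mathsf e}$ solve $a(z_{\mathsf e},\cdot)=\scp{\mathsf e}\cdot$. We define
\[
 \epsilon_\T:=\sup_{\mathsf e}\inf_{v\in\XX}\|z_{\mathsf e}-v\|_{X_0}.
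\]
By compactness, $\epsilon_\T\to0$ as $h\to0$. This quantity does not involve the source, and algebraic rates for it are the subject of \cite{HS,BC,BH}.

\begin{theorem}[Far field and conductance]\label{T:far}
Let $G:=\frac{k^3}{16\pi^2}\int_{\mathbb S^2}|u^\infty|^2$. Then
\[
 \max_{\mathbb S^2}|u^\infty-U^\infty|+|G-\im y_\T|
 \lesssim\epsilon_\T\sqrt{\log(2+1/\epsilon_\T)}.
\]
\end{theorem}

\begin{proof}
\step1 We use duality, as is customary for point sources \cite{Babuska,Scott}. Let $z=z_{\mathsf e}$ and let $Z$ be its Galerkin approximation. Theorem~\ref{T:stab} gives $z\in X_\theta$, as well as $\|z-Z\|_{X_\theta}\lesssim1$ and $\|z-Z\|_{X_0}\lesssim\epsilon_\T$. The symmetry of $a$ yields
\[
 \scp{\mathsf e}{u-U}=a(u,z)-a(U,Z)=\ell(z-Z).
\]
The bound for the far field follows from \eqref{log-ineq} with $n=\lceil\theta^{-1}\log_2(2+1/\epsilon_\T)\rceil$.

\step2 The imaginary part of the kernel of $V_k$ is $\frac k{16\pi^2}\int_{\mathbb S^2}e^{ik\xi\cdot(x-y)}\,d\xi$. Moreover, $\scp{\dv U}{e^{-ik\xi\cdot x}}=ik\,\xi\cdot\scp U{e^{-ik\xi\cdot x}}$. Testing \eqref{Galerkin} with $\overline U$, we obtain
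\[
 \im y_\T=-\im a(U,\overline U)=\frac{k^3}{16\pi^2}\int_{\mathbb S^2}|U^\infty|^2,
\]
and the first step finishes the proof.
\end{proof}

\subsection{Removing the gap capacitance}
We define the discrete charge $\sigma_\T\in\QQ$ and the discrete gap capacitance by
\begin{equation}\label{cap}
 \Pi V\sigma_\T=\Pi\chi,\qquad c_\T:=\scp\chi{\sigma_\T}.
\end{equation}
Both are real and independent of $k$.

For comparison, let $\ell^\delta$ be given by \eqref{ell} with $\chi^\delta$ in place of $\chi$. For small $\delta$,
\[
 \ell^\delta(v)=-\frac1\delta\int_{S\cap\{d<\delta\}}\chi\,\nabla d\cdot v,
\]
which spreads the unit voltage over a gap of width $2\delta$. This source has finite energy. We denote its solution by $u^\delta\in X_0$ and set $y^\delta:=\ell^\delta(u^\delta)$ and $c^\delta:=\scp{\chi^\delta}{V^{-1}\chi^\delta}$.

\begin{theorem}[Renormalized admittance]\label{T:ren}
We have $u^\delta\to u$ in $X_{-\theta}$, and there is $y_*\in\mathbb C$ with
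\[
 \lim_{h\to0}(y_\T-c_\T)=y_*=\lim_{\delta\to0}(y^\delta-c^\delta).
\]
\end{theorem}

\begin{remark}[Recovering a physical gap]
The theorem gives $y^\delta=y_\T-c_\T+c^\delta+o(1)$ as $h,\delta\to0$, with no coupling between $h$ and $\delta$. A delta-gap computation thus yields the admittance of a narrow physical gap once one static capacitance is exchanged for another.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:ren}]
\step1 Let $m_\T$ be the mean value of $\sigma_\T$, and let $W\in\XX$ be any field with $\dv W=\sigma_\T-m_\T$. By \eqref{ell} and \eqref{cap}, we have $y_\T=\scp{V\dv U}{\sigma_\T}+\scp gU$. Testing \eqref{Galerkin} with $W$ gives
\[
 \scp{V\dv U}{\sigma_\T-m_\T}+b(U,W)=\scp\chi{\sigma_\T-m_\T}+\scp gW.
\]
Consequently,
\begin{equation}\label{identity}
 y_\T-c_\T=\scp g{U+W}-b(U,W)+m_\T\scp{V\dv U-\chi}1.
\end{equation}
The right-hand side is continuous in $U,W\in X_{-\theta}$, in $m_\T$, and in $\chi\in L^2$.

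\step2 Let $\sigma:=V^{-1}\chi\in H^{-1/2-\theta}$ have the mean value $m$, and set $w:=R(\sigma-m)$. By Lemma~\ref{L:static}, $\sigma_\T$ is a quasi-optimal approximation of $\sigma$ in $H^{-1/2-\theta}$, and so $\sigma_\T\to\sigma$ and $m_\T\to m$. Choose $v_\T\in\XX$ with $v_\T\to w$ in $X_{-\theta}$. By Lemma~\ref{L:tools}\,(ii),
\[
 W:=v_\T+R_\T(\sigma_\T-m_\T-\dv v_\T)\to w\quad\text{in }X_{-\theta}.
\]
Since also $U\to u$, the right-hand side of \eqref{identity} tends to
\[
 y_*:=\scp g{u+w}-b(u,w)+m\scp{V\dv u-\chi}1.
\]

\step3 Let $\sigma^\delta:=V^{-1}\chi^\delta\in H^{-1/2}$ have the mean value $m^\delta$, and set $w^\delta:=R(\sigma^\delta-m^\delta)\in X_0$. The computation of the first step gives \eqref{identity} for $y^\delta-c^\delta$, with $u^\delta$, $w^\delta$, $m^\delta$, $\chi^\delta$ on the right. By Lemmas~\ref{L:gap} and \ref{L:static} and Theorem~\ref{T:stab}, these converge to $u$, $w$, $m$, $\chi$.
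\end{proof}

\section{Growth of the susceptance}\label{S:growth}

Theorem~\ref{T:ren} implies $y_\T=c_\T+O(1)$. Moreover, $\Lambda_\T\ge\frac2\pi|\gamma|\log\frac1h\to\infty$. Part (iii) of the main result is therefore a consequence of the following theorem.

\begin{theorem}[Discrete gap capacitance]\label{T:cap}
We have $c_\T\gtrsim\Lambda_\T$ and
\[
 C^{-1}\G_\T-C\le\Lambda_\T-c_\T\le C\G_\T+C.
\]
\end{theorem}

In the spirit of Prager and Synge \cite{PS}, we compare the discrete potential with an explicit potential and an explicit flux. The energy that is lost in this comparison turns out to be the oscillation of an explicit charge. We bound it from below with bubble functions, as in a~posteriori error analysis \cite{Verfuerth}.

In this section, all functions are real, gradients are taken in $\R^3$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$.

\subsection{Geometric preliminaries}
We start with the mesh. Simplices of $\T$ (edges or triangles) that touch each other have comparable diameters. If two simplices $K$, $K'$ are disjoint, the sum of the hat functions of the vertices of $K$ equals one on $K$ and zero on $K'$. Since geodesic and Euclidean distances on $\overline S$ are comparable, there is $c_0>0$ with $\dist(K,K')\ge c_0h_K$. In either case,
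\begin{equation}\label{mesh}
 h_K\lesssim h_{K'}+\dist(K,K').
\end{equation}

We fix $\eta\in(0,c_0/2)$, to be reduced once more below, such that the ball of radius $2\eta h_T$ around the barycenter $x_T$ meets $\overline S$ only in the interior of $T$. The balls $B_T:=B(x_T,\eta h_T)$ are then pairwise disjoint, and $d\ge\eta h_T$ on $B_T$. We set $\omega_T(x):=\hat\omega((x-x_T)/(\eta h_T))$, where $\hat\omega\ge0$ is a fixed smooth function with compact support in the unit ball and $\hat\omega(0)>0$.

Next, we describe a neighborhood of $\gamma$, independently of $\T$. Let $\gamma_1,\dots,\gamma_J$ be the edges in $\gamma$ of one fixed triangulation of $S$, and let $\rho$ be the distance to the set of their end points. Around $\gamma_i$, we use cylindrical coordinates $(r,\varphi,s)$ with $0<s<|\gamma_i|$ and set
\[
 \rho_i(s):=\min\{s,|\gamma_i|-s\},\qquad N_i(c):=\{r<c\rho_i(s)\}.
\]
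For a sufficiently small fixed $c_1>0$, the following hold:
\begin{itemize}
\item the sets $N_i(2c_1)$ are pairwise disjoint, and $\varrho=1$ in a neighborhood of their closures;
\item in $N_i(2c_1)$, we have $d=r$, and $S$ coincides with two half-planes, $\varphi=0$ on the negative side and $\varphi=\alpha_i$ on the positive side.
\end{itemize}
We write $N_i:=N_i(c_1)$, $N:=\bigcup_iN_i$ and $\kappa_i:=1/\alpha_i+1/(2\pi-\alpha_i)$. Considering a nearest point of $\gamma$, we see that
\begin{equation}\label{outside}
 \rho\le(1+1/c_1)\,d\quad\text{in }\R^3\setminus N.
\end{equation}

The electrostatic potential of the two half-planes is
\[
 \Theta_i:=\frac\varphi{\alpha_i}-\frac12\quad(0\le\varphi\le\alpha_i),
 \qquad
 \Theta_i:=\frac{2\pi-\varphi}{2\pi-\alpha_i}-\frac12\quad(\alpha_i\le\varphi\le2\pi).
\]

\begin{lemma}[Singular extension]\label{L:Phi}
There is a bounded function $\Phi$ with bounded support, locally Lipschitz in $\R^3\setminus\gamma$, such that $\Phi=\chi$ on $S$, $\Phi=\Theta_i$ in $N_i$, and $|\nabla\Phi|\lesssim1/d$.
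\end{lemma}

\begin{proof}
The function $d\chi$ is Lipschitz on $\overline S$ and vanishes on $\gamma$. We extend it to a Lipschitz function on $\R^3$, divide by $d$, and multiply by a cut-off function that equals one on $\overline S$. The result $\Phi_0$ has all the properties except the one in $N_i$. In $N_i(2c_1)$, we replace it by
\[
 \Phi_0+\min\Big\{1,\,2-\frac r{c_1\rho_i(s)}\Big\}(\Theta_i-\Phi_0).
\]
This does not change the values on $S$, and the gradient of the minimum is $O(1/r)$.
\end{proof}

\subsection{Comparison flux and potential}
Let $h_\gamma$ be the function on $\gamma$ that equals $|e|$ on each mesh edge $e$; at mesh vertices, we take either value. We define
\[
 D_i:=\{h_\gamma(s)<r<c_1\rho_i(s)\},\qquad D:=\bigcup_iD_i,
\]
and
\[
 F:=\nabla\Theta_i\ \text{ in }D_i,\qquad
 \sigma_*:=\frac{2\kappa_i\chi}r\ \text{ on }S\cap D_i.
\]
Both are extended by zero. If $x\in T\cap D$, then \eqref{mesh}, applied to $T$ and the edge containing the foot point of $x$, gives
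\begin{equation}\label{hd}
 h_T\lesssim d(x).
\end{equation}
Let $\mathcal D:=\{\psi\in L^6(\R^3):\nabla\psi\in L^2(\R^3)\}$.

\begin{lemma}[Comparison flux]\label{L:flux}
For all $\psi\in\mathcal D$, we have $\int F\cdot\nabla\psi=\scp{\sigma_*}\psi$. Moreover,
\[
 \|F\|^2=\scp{\sigma_*}\chi=\tfrac12\|\sigma_*\|_{L^1(S)}=\Lambda_\T+O(1).
\]
\end{lemma}

\begin{proof}
In $D_i$, we have $F\cdot\nabla\psi=r^{-2}\Theta_i'(\varphi)\partial_\varphi\psi$, and $D_i$ is invariant under rotation about $\gamma_i$. For smooth $\psi$, integration in $\varphi$ gives
\[
 \int_{D_i}F\cdot\nabla\psi
 =\iint\frac{\kappa_i}r\big(\psi(r,\alpha_i,s)-\psi(r,0,s)\big)\,dr\,ds,
\]
and the first claim follows by density. The first three quantities in the second claim all equal
\[
 \sum_i\kappa_i\int_{\gamma_i}\log_+\frac{c_1\rho_i}{h_\gamma}\,ds.
\]
Since $h\le1$, the integrand differs from $\log(1/h_\gamma)$ by at most the integrable function $|\log(c_1\rho_i)|$.
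\end{proof}

\begin{lemma}[Comparison potential]\label{L:pot}
There is $\phi_*\in\mathcal D$ with
\[
 \Pi\phi_*=\Pi\chi,\qquad
 \|\nabla\phi_*-F\|\lesssim1,\qquad
 \|\nabla\phi_*\|^2=\|F\|^2+O(1).
\]
\end{lemma}

\begin{proof}
\step1 We cut $\Phi$ off near $\gamma$ by means of
\[
 \zeta:=\max_{e\subset\gamma}\,\min\Big\{1,\Big(2-\frac{\dist(\cdot,e)}{\eta|e|}\Big)_+\Big\}.
\]
This function equals one near $\gamma$ and satisfies $\|\nabla\zeta\|^2\lesssim\sum_e|e|\lesssim1$. Since $2\eta<c_0$, it vanishes on all triangles outside $\T_\gamma:=\{T:T\cap\gamma\ne\emptyset\}$.

It also vanishes in $D$ if $\eta$ is small enough. Indeed, let $x\in D$ have its foot point in the edge $e'$, with $|e'|<d(x)$, and suppose $\dist(x,e)<2\eta|e|$. Then $|e'|<2\eta|e|$ and $\dist(e,e')<4\eta|e|$. Inequality \eqref{mesh} gives $|e|\le6C\eta|e|$ with $C$ independent of $\eta$, which is impossible for $\eta<1/(6C)$.

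\step2 For $T\in\T_\gamma$, let $\beta_T$ be $\omega_T$ times the polynomial of degree $\le p$ in the coordinates of the plane of $T$ for which $\Pi\beta_T=\Pi(\zeta\chi)$ on $T$. By scaling, $|\nabla\beta_T|\lesssim1/h_T$. The Lipschitz function
\[
 \phi_*:=(1-\zeta)\Phi+\sum_{T\in\T_\gamma}\beta_T
\]
has compact support and satisfies $\Pi\phi_*=\Pi\chi$. By the first step, $\nabla\phi_*=F+F_1+F_2$ with
\[
 F_1:=\mathbf 1_{\R^3\setminus D}\nabla\big((1-\zeta)\Phi\big),
 \qquad
 F_2:=\sum_{T\in\T_\gamma}\nabla\beta_T.
\]

\step3 Clearly, $F\cdot F_1=0$. In $N_i$, we have $\zeta=1$ for $r\le\eta h_\gamma(s)$. Together with Lemma~\ref{L:Phi} and \eqref{outside}, this gives
\[
 \|F_1\|^2\lesssim\|\nabla\zeta\|^2+\int_{\operatorname{supp}\Phi}\rho^{-2}\,dx
 +\int_\gamma\int_{\eta h_\gamma}^{h_\gamma}\frac{dr}r\,ds\lesssim1.
\]
Since $|F|\lesssim1/d\lesssim1/h_T$ on $B_T$, we also have
\[
 \|F_2\|^2+\int|F||F_2|\lesssim\sum_{T\in\T_\gamma}h_T\lesssim\sum_{e\subset\gamma}|e|\lesssim1.
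\]
These bounds imply both estimates.
\end{proof}

\subsection{Upper and lower bounds}
We shall use
\begin{equation}\label{poincare}
 \sum_Th_T^{-1}\|\psi-\Pi\psi\|_{L^2(T)}^2
 \lesssim\int_S\int_S\frac{|\psi(x)-\psi(y)|^2}{|x-y|^3}
 \lesssim\|\nabla\psi\|^2\qquad\forall\psi\in\mathcal D.
\end{equation}
The second inequality is the trace theorem. The first is the fractional Poincar\'e inequality, cf.\ \cite{Faermann}: the squared $L^2(T)$-distance of $\psi$ from its mean equals $(2|T|)^{-1}\int_T\int_T|\psi(x)-\psi(y)|^2$.

\begin{lemma}[Oscillation of the comparison charge]\label{L:osc}
Let
\[
 \mathcal K:=\{\psi\in\mathcal D:\Pi\psi=0\},
 \qquad
 M:=\sup_{\psi\in\mathcal K}\frac{\scp{\sigma_*}\psi}{\|\nabla\psi\|}.
\]
Then $M^2+1\simeq\G_\T+1$.
\end{lemma}

\begin{proof}
We call a triangle \emph{regular} if it is contained in some $D_i$, and \emph{irregular} otherwise. Let $\G_T$ be the contribution of $T$ to $\G_\T$ in \eqref{LambdaG}.

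\step1 We claim
\begin{equation}\label{irregular}
 \sum_{T\text{ irregular}}\frac{|T|}{h_T+d_T}\lesssim1.
\end{equation}
Triangles are connected and the sets $N_i$ are open and disjoint. Hence an irregular triangle $T$ contains a point $x\notin D$.

\smallskip\noindent\emph{Case 1:} $x\notin N$. Then \eqref{outside} gives $\rho\lesssim h_T+d_T$ on $T$. These triangles contribute at most a multiple of $\int_S1/\rho<\infty$.

\smallskip\noindent\emph{Case 2:} $x\in N$. Then $\dist(x,e)=d(x)\le|e|$ for an edge $e\subset\gamma$ that contains the foot point of $x$. By \eqref{mesh}, we have $h_T\lesssim|e|$ and $|e|\lesssim h_T+d(x)\lesssim h_T+d_T$. The triangles associated with $e$ thus lie in a ball of radius $\lesssim|e|$ and contribute $\lesssim|e|^2/|e|$. Summing over $e$ proves \eqref{irregular}.

\smallskip Both $\G_T$ and, in view of \eqref{hd}, $h_T\|\sigma_*\|_{L^2(T)}^2$ are $\lesssim|T|/(h_T+d_T)$. Their sums over the irregular triangles are therefore bounded.

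\step2 On a regular triangle, $r$ is affine and $\sigma_*=\pm\kappa_i/r$. By \eqref{hd}, we have $r\simeq d_T\simeq h_T+d_T$ there. Taylor's formula gives
\[
 h_T\|\sigma_*-\Pi\sigma_*\|_{L^2(T)}^2\lesssim h_T^3\big(h_T^{p+1}d_T^{-p-2}\big)^2\simeq\G_T.
\]
For $\psi\in\mathcal K$, we have $\scp{\sigma_*}\psi=\scp{\sigma_*-\Pi\sigma_*}{\psi-\Pi\psi}$. Hence \eqref{poincare} and the first step yield $M^2\lesssim\G_\T+1$.

\step3 For a regular triangle $T\subset D_i$, let $n$ be the unit vector in its plane that is orthogonal to $\gamma_i$ and points away from it. Set $\psi_T:=h_T^{p+1}\partial_n^{p+1}\omega_T$. Then $\|\nabla\psi_T\|^2\simeq h_T$, and integration by parts on $T$ shows $\psi_T\in\mathcal K$ and
\[
 |\scp{\sigma_*}{\psi_T}|=\kappa_i(p+1)!\,h_T^{p+1}\int_T\frac{\omega_T}{r^{p+2}}
 \simeq\frac{h_T^{p+3}}{d_T^{p+2}}.
\]
The functions $\psi_T$ have disjoint supports in $\R^3$. Bessel's inequality and the first step thus give
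\[
 M^2\ge\sum_{T\text{ regular}}\frac{\scp{\sigma_*}{\psi_T}^2}{\|\nabla\psi_T\|^2}
 \gtrsim\sum_{T\text{ regular}}\G_T\ge\G_\T-C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
Let $\phi_\T\in\mathcal D$ be the Newtonian potential of $\sigma_\T$. Its trace on $S$ is $V\sigma_\T$, and $\int\nabla\phi_\T\cdot\nabla\psi=\scp{\sigma_\T}\psi$ for all $\psi\in\mathcal D$. In view of \eqref{cap}, we have
\[
 \Pi\phi_\T=\Pi\chi,\qquad c_\T=\|\nabla\phi_\T\|^2,\qquad\phi_\T\perp\mathcal K,
\]
where orthogonality refers to the Dirichlet integral.

\step1 Lemma~\ref{L:pot} gives $\phi_*-\phi_\T\in\mathcal K$. This difference is thus the orthogonal projection of $\phi_*$ onto $\mathcal K$, and
\[
 \|\nabla\phi_*\|^2-c_\T=\widetilde M^2,
 \qquad
 \widetilde M:=\sup_{\psi\in\mathcal K}\frac{\int\nabla\phi_*\cdot\nabla\psi}{\|\nabla\psi\|}.
\]
By Lemmas~\ref{L:flux} and \ref{L:pot}, we have $\|\nabla\phi_*\|^2=\Lambda_\T+O(1)$ and $|\widetilde M-M|\lesssim1$. Consequently, $\Lambda_\T-c_\T=\widetilde M^2+O(1)$, and Lemma~\ref{L:osc} gives $\widetilde M^2+1\simeq\G_\T+1$. This proves the two-sided bound.

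\step2 For small $h_0$, the function $\chi$ is constant on every triangle that meets $D$. Hence $\chi=\Pi\phi_\T$ on these triangles, and Lemma~\ref{L:flux} yields
\[
 \|F\|^2=\scp{\sigma_*}{\Pi\phi_\T}
 =\int F\cdot\nabla\phi_\T-\scp{\sigma_*}{\phi_\T-\Pi\phi_\T}.
\]
By \eqref{hd}, we have
\[
 \sum_Th_T\|\sigma_*\|_{L^2(T)}^2\lesssim\|\sigma_*\|_{L^1(S)}=2\|F\|^2.
\]
With \eqref{poincare}, we arrive at $\|F\|^2\lesssim\|F\|\,c_\T^{1/2}$. Since $\|F\|^2=\Lambda_\T+O(1)$ and $\Lambda_\T$ is large for small $h_0$, we conclude $c_\T\gtrsim\Lambda_\T$.
\end{proof}

We close this section with the consequences for circuit quantities. A lumped impedance $Z_L\ne0$ on the gap acts as a generator whose voltage is $-Z_L$ times the current through $\gamma$. For an antenna that receives the plane wave $\mathsf e$, this leads to
\begin{equation}\label{load}
 U_L\in\XX:\quad a(U_L,v)+\lambda\,\ell(U_L)\ell(v)=\scp{\mathsf e}v\quad\forall v\in\XX,
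\end{equation}
with $\lambda:=-i\omega\varepsilon_0Z_L$.

\begin{corollary}[Impedance and lumped loads]\label{C:load}
The normalized input impedance satisfies $|1/y_\T|\simeq1/\Lambda_\T\to0$. For any fixed $\lambda\ne0$ and small $h$, problem \eqref{load} has a unique solution. As $h\to0$, this solution converges in $X_{-\theta}$ to the current $z_{\mathsf e}$ on the short-circuited antenna, whatever the value of $\lambda$.
\end{corollary}

\begin{proof}
The first claim follows from $y_\T=c_\T+O(1)$ and Theorem~\ref{T:cap}. In particular, $|1+\lambda y_\T|\to\infty$. Let $Z$ be the Galerkin approximation of $z_{\mathsf e}$. Problem \eqref{load} is equivalent to $U_L=Z-\lambda\ell(U_L)U$. Applying $\ell$ and using $\ell(Z)=\scp{\mathsf e}U$, we find its unique solution
\[
 U_L=Z-\frac{\lambda\scp{\mathsf e}U}{1+\lambda y_\T}\,U.
\]
Since $U$ is bounded in $X_{-\theta}$ and $Z\to z_{\mathsf e}$, the last claim follows.
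\end{proof}

\section{Examples}\label{S:examples}

In this section, we evaluate $\Lambda_\T$ and $\G_\T$ for two families of meshes. We write $K_\gamma:=\sum_i\kappa_i|\gamma_i|$ and use that the area of $S\cap\{d<t\}$ is $\simeq t$ for small $t$.

\begin{example}[Quasi-uniform and algebraically graded meshes]
Let $\mu\ge1$ and $h_T\simeq h\,(h_T+d_T)^{1-1/\mu}$. The case $\mu=1$ corresponds to quasi-uniform meshes. The edges in $\gamma$ have length $\simeq h^\mu$, and $h_T+d_T\gtrsim h^\mu+d$ on $T$. Therefore
\[
 \G_\T\lesssim h^{2p+3}\int_S(h^\mu+d)^{-1-(2p+3)/\mu}\lesssim1,
\]
and we obtain
\[
 \re y_\T=\mu K_\gamma\log\frac1h+O(1).
\]
The coefficient does not depend on the frequency, the polynomial degree, or the shape of the antenna away from the gap.

For a strip dipole of width $w$, we have $K_\gamma=2w/\pi$. For a prismatic tube of perimeter $2\pi r_0$, fed along a cross section, we have $K_\gamma=4r_0$. On quasi-uniform meshes, its susceptance is thus $4\omega\varepsilon_0r_0\log(1/h)+O(1)$. This matches the classical logarithmic singularity of the current on a circular tube; cf.\ \cite{WK,FW}.
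\end{example}

\begin{example}[Geometric refinement at the feed]
Let $0<\underline h\le h^2$ and $h_T\simeq\min\{h,\underline h+d_T\}$. Such meshes result from repeatedly refining the triangles that touch $\gamma$. Here $\Lambda_\T=K_\gamma\log(1/\underline h)+O(1)$, while
\[
 \G_\T\gtrsim\int_{S\cap\{d<h\}}\frac1{\underline h+d}
 \gtrsim\log\frac h{\underline h}\ge\frac12\log\frac1{\underline h}.
\]
Part (iii) of the main result gives
\[
 0<\liminf_{h\to0}\frac{\re y_\T}{\Lambda_\T}
 \le\limsup_{h\to0}\frac{\re y_\T}{\Lambda_\T}<1.
\]
The susceptance still diverges logarithmically, but with a strictly smaller coefficient. Subtracting $\Lambda_\T$ therefore does not even produce a bounded sequence, whereas subtracting $c_\T$ produces a convergent one. The currents, far fields and conductances have the same limits as in the previous example.
\end{example}

\end{document}
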